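# Ergodicity of finite-state $p$-adic isometries is undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $d\ge3$, and in particular for every odd prime, no algorithm decides whether an isometry of $\mathbb Z_d$ given by a finite automaton is ergodic. This answers a question of Grigorchuk, Nekrashevych and Sushchanskii. The result holds for automata of linear activity that are promised to be either ergodic or periodic. It is sharp, since the problem is decidable for $d=2$ and for bounded activity. The same construction shows, for every $d\ge2$, that the order problem for automata of linear activity is undecidable, and that so is the conjugacy problem in the group of all finite automata.

## 1. Introduction

Let $d\ge2$ and $X=\{0,\dots,d-1\}$. Write $d$-adic integers as infinite words over $X$, least significant digit first. The isometries of $\mathbb Z_d$ are then the automorphisms of the rooted tree $X^*$. For prime $d$, Anashin [An] showed that they are exactly the measure-preserving 1-Lipschitz maps. He also showed that such a map is ergodic if and only if it induces a single cycle modulo $d^k$ for every $k$. This equivalence holds for all $d$ [GNS], and the property is also called *spherical transitivity*.

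The criterion consists of infinitely many conditions, and a central aim of the subject has been to replace it by a finite test. A natural class of finitely described isometries is the group $\mathrm{FAut}$ of those computed by finite Mealy automata. Grigorchuk, Nekrashevych and Sushchanskii [GNS] asked whether ergodicity is decidable in this class; see also [St, BW].

The *activity* of an automaton counts the inputs of length $k$ after which it is in a non-identity state. Automata of activity $O(k^r)$ form Sidki's group $\mathrm{Pol}(r)$ [Si]. Elements of $\mathrm{Pol}(0)$ are called *bounded*. An example is the adding machine $\alpha\colon z\mapsto z+1$.

### Previous results

* **Ergodicity.** For $p=2$ there are explicit criteria in terms of Mahler and van der Put coefficients [An, AKY]. For odd $p$ the general criteria still involve one condition for each level [KY]. For polynomials over $\mathbb Z_p$ and certain locally analytic maps, it suffices to check modulo $p^3$ [An]. Steinberg [St] gave an algorithm for automata whose states all permute $X$ by translations. This covers $d=2$; see also Lipina [Li]. For bounded automata the problem is decidable by Bondarenko, Bondarenko, Sidki and Zapata [BBSZ], with extensions by Bondarenko–Wächter [BW] and Bartholdi [Ba].
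* **Order.** Finiteness of order is decidable in $\mathrm{Pol}(0)$ [BBSZ]. It is undecidable for general automata, by Gillibert [Gi] and Bartholdi–Mitrofanov [BM]. The cases of linear and polynomial activity are posed as open in [BM, §4].
* **Conjugacy.** The conjugacy problem is decidable in $\mathrm{Pol}(0)$ [BBSZ]. It is undecidable in certain finitely generated subgroups of $\mathrm{FAut}$ [ŠV]. For $\mathrm{FAut}$ itself it is listed as open in [BBSZ].

### New results

**Theorem 1.** Let $H\subseteq\mathbb N$ be recursively enumerable. For each statement below, and each $d$ in the indicated range, there are $u\in\mathrm{Pol}(1)$ and $v\in\mathrm{Pol}(0)$ such that the isometries $g_x=u\,v^{d^x}$ of $\mathbb Z_d$ satisfy that statement for all $x\in\mathbb N$.

**(A)** ($d\ge3$) If $x\notin H$, then $g_x$ is ergodic. If $x\in H$, then $g_x$ has finite order.

**(B)** ($d=2$) The map $g_x$ has finite order if and only if $x\in H$.

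**(C)** ($d\ge2$) The map $g_x$ is ergodic. For a certain $g_\circ\in\mathrm{Pol}(1)$ independent of $x$, the following are equivalent:

1. $x\in H$;
2. $g_x$ is conjugate to $g_\circ$ in $\mathrm{Pol}(1)$;
3. $g_x$ is conjugate to $g_\circ$ in $\mathrm{FAut}$;
4. $g_x$ is conjugate to $\alpha$ in $\mathrm{FAut}$.

An automaton for $g_x$ is computable from $x$. Taking $H$ to be the halting set gives the following.

**Corollary 2.**

1. For each $d\ge3$, ergodicity of finite-state isometries of $\mathbb Z_d$ is $\Pi^0_1$-complete, even within $\mathrm{Pol}(1)$. In particular, no computable function of the number of states bounds the first level at which transitivity can fail.
2. For each $d\ge2$, the order problem is undecidable in a fixed two-generator subgroup of $\mathrm{Pol}(1)$.
3. For each $d\ge2$, the conjugacy problem is undecidable in $\mathrm{FAut}$ and in every $\mathrm{Pol}(r)$ with $r\ge1$.

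All three problems are decidable for bounded automata, so the activity threshold is exact.

Part of the motivation in [An] comes from maps built out of processor instructions. By a *word program* we mean a straight-line program over $\mathbb Z_2$ that uses $+$, bitwise AND and XOR, and constants with eventually periodic binary expansion.

**Corollary 3.** Ergodicity is undecidable for word programs $\mathbb Z_2^2\to\mathbb Z_2^2$, although it is decidable for word programs $\mathbb Z_2\to\mathbb Z_2$.

### Method

Ergodicity is governed by the first-return maps to a nested sequence of balls. We construct an isometry whose successive return maps encode the configurations of a machine.

Following return maps is standard [BBSZ], and the idea of storing Minsky counters in them as valuations of exponents comes from [BM]. Two new constraints arise here. In an ergodic map every branch of the tree contributes to the return map, so no branch can be discarded. With linear activity, the stored data cannot be repeatedly duplicated. We therefore construct a universal machine that only redistributes a conserved quantity (§3), and then realize it by return maps (§4).

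## 2. Preliminaries

Automorphisms act on the right, and $g^h=h^{-1}gh$. The *section* $g|_\xi$ at a word $\xi$ is defined by $(\xi\zeta)g=(\xi g)(\zeta\,g|_\xi)$. Thus
$$(gh)|_\xi=g|_\xi\;h|_{\xi g}.$$
An automorphism is finite-state if it has finitely many sections. Its activity is $\#\{\xi\in X^k:g|_\xi\ne1\}$. It is *finitary* if this number is eventually zero. Finitary automorphisms form a group in which every element has finite order.

A *block* is a set $B=X^k$ with $k\ge1$. We order it by identifying $x_0\dots x_{k-1}$ with $\sum x_id^i$. We write blocks as products of coordinates of the form $\mathbb Z/d^r$, so **the last coordinate is the most significant**. The phrase "$g$ fixes $B$" always means pointwise.

An automorphism is *rooted on $B$* if all its sections at $B$ are trivial. Translating each coordinate by an amount that depends only on earlier coordinates defines a rooted automorphism. If $\rho$ is rooted on $B$, then $g^\rho|_{b\rho}=g|_b$ for $b\in B$. We write $b*g$ for the automorphism that acts as $g$ below $b$ and trivially elsewhere.

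We use two published facts.

**(F1)** [Si] The groups $\mathrm{Pol}(r)$ are closed under taking sections. In the minimal automaton of an element of $\mathrm{Pol}(r)$, distinct simple cycles through non-identity states are disjoint.

**(F2)** Let $\Gamma$ be generated by all sections of finitely many bounded automorphisms, and let $Z\subset\Gamma$ be finite. Then only finitely many elements arise from $1$ by repeatedly applying maps $y\mapsto z\cdot y|_\xi$, where $z\in Z$ and $\xi$ is a nonempty word. Indeed, $\Gamma$ is contracting [BN], and the assertion holds in contracting groups [Ne, Prop. 2.11.5; BBSZ, §3].

Parts (A) and (B) do not use (F2).

**Lemma 4 (first return).** Suppose $g$ cyclically permutes a subset $O\ni0$ of $B=X^k$, and fixes every $b\notin O$ with $g|_b=1$. Put $g'=g^{|O|}|_0$. Then
$$\operatorname{ord}(g)=|O|\operatorname{ord}(g').$$
If $O=B$, then $g$ is transitive on $X^{k+r}$ if and only if $g'$ is transitive on $X^r$.

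*Proof.* The stabilizer of $0$ in $\langle g\rangle$ is generated by $g^{|O|}$. This element fixes $B$. Its sections on $O$ are conjugate to $g'$, and its other sections at $B$ are trivial. Both claims follow. ∎

In this situation we write $g\rightsquigarrow g'$. The next lemma lets us conjugate and insert factors in a return map.

**Lemma 5 (insertion).** Let $B=\{0,\dots,m-1\}$ be a block, and let $\sigma$ be the rooted cycle $b\mapsto b+1$. Let $h_0,\dots,h_{m-1}$ and $e_1,\dots,e_{m-1}$ be automorphisms with $h_0=h_{m-1}=1$. Suppose $U$ fixes $B$ and
$$U|_b=h_{b-1}\,e_b\,h_b^{-1}\qquad(1\le b<m).\tag{1}$$
Then, for every $w$ fixing $B$,
$$Uw\sigma\ \rightsquigarrow\ U|_0\;w|_0\prod_{b=1}^{m-1}e_b\,(w|_b)^{h_b}.$$

*Proof.* The return map is $\prod_{b=0}^{m-1}U|_b\,w|_b$. Substitute (1) and regroup. ∎

## 3. A conservative universal machine

A *distribution machine* has a set of registers $I=\mathbb Z/K$, where $K\ge3$ is a power of $d$. Three registers are distinguished: the *source* $0$, the *sink* $1$, and the *alarm* $\dagger$. Put $\Lambda=(\mathbb Z/d)^I$. The machine is specified by a routing map
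$$\pi\colon\Lambda\times I\times X\to I.$$

Write $\varepsilon_i$ for the standard basis vectors, and put $c=\varepsilon_0-\varepsilon_1$. A *configuration* is a vector $n\in\mathbb Z^I$ with coordinate sum zero. Its reduction modulo $d$ is $\bar n\in\Lambda$.

Call $n$ *admissible* if, for every $i$, either $\pi(\bar n,i,\cdot)$ is constant, or $i\notin\{0,1\}$ and $d\mid n_i$. For admissible $n$, define
$$T(n)_j=\sum_{i\in I}\frac{n_i+c_i}{d}\;\#\{r\in X:\pi(\bar n,i,r)=j\}.$$
This is again a configuration. In words, the machine adds $c$, cuts each register into $d$ parts, and routes the parts according to the residues.

**Proposition 6.** For every recursively enumerable $H$, there are a distribution machine and configurations $n',n''$ with the following properties. The zero vector is admissible and $T(0)=0$. For every $x$, the orbit $n(s)=T^s(n'+d^xn'')$, $s\ge0$, consists of admissible configurations. Moreover:

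1. If $x\notin H$, then the orbit is an infinite set and $n(s)_\dagger=0$ for all $s$.
2. If $x\in H$, then there is $s_0$ such that $n(s)_\dagger=0$ for $s<s_0$, $n(s_0)_\dagger=1$, and $n(s_0+1)=0$.

*Proof.* **Step 1: an intermediate program.** Consider programs with finitely many variables in $\mathbb N$, one halting line, and the following instructions, where $a$ and $b$ are distinct variables.

* $\mathrm{ADD}(a)$ replaces $a$ by $a+1$.
* $\mathrm{MERGE}(a,b)$ replaces $(a,b)$ by $(a+b,0)$.
* $\mathrm{DIV}(a,b)$ *succeeds* if $d\mid a$, and then replaces $(a,b)$ by $(a/d,\ b+a-a/d)$. Otherwise it *fails* and changes nothing.

Each instruction names the next line. For DIV, this may depend on the outcome.

By [Mi], there is a counter machine that halts exactly when $x\in H$, if started with $x$ in its first counter and zero in the others. Its instructions are "increment" and "decrement if positive, and branch on the outcome". Add a counter that is incremented after each original instruction. Then every infinite run has unbounded counters.

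For $a\ge1$, let $\nu(a)=\max\{r:d^r\mid a\}$. A *dial* is a pair of variables $(a,b)$ with $a\ge1$. Its *reading* is $\nu(a)$ and its *capacity* is $\nu(a+b)$. There are two operations on a dial, and both preserve $a+b$.

* To *tick* it, apply $\mathrm{DIV}(a,b)$. This lowers the reading by one, or fails if the reading is zero.
* To *wind* it, apply $\mathrm{MERGE}(a,b)$. This sets the reading equal to the capacity.

Use an input dial, initially $(d^x,0)$. Use also one working dial for each counter and an auxiliary working dial $D$, all initially $(1,0)$. The program runs in rounds $N=1,2,\dots$. In round $N$, every working dial has $a+b=N$, and hence capacity $L=\nu(N)$.

A counter is represented by the reading of its dial, so a conditional decrement is a tick. To increment a dial $C$ with reading $r\le L$, proceed as follows.

1. Wind $D$. Tick $C$ until it fails, ticking $D$ after each success. Now $D$ reads $L-r$.
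2. Tick $D$ once. If this fails, then $r=L$, and we declare an *overflow*.
3. Wind $C$. Tick $D$ until it fails, ticking $C$ after each success. Now $C$ reads $L-(L-r-1)=r+1$.

A round begins by winding all dials and ticking each counter dial down to zero. It then ticks the input dial down to zero, incrementing the first counter after each success. Finally it simulates the counter machine, and halts if that machine halts. On any overflow, it applies ADD to the first variable of each working dial and starts the next round.

Each round follows the true computation until it halts or overflows. If $x\in H$, a round with sufficiently large $\nu(N)$ cannot overflow, so the program halts. If $x\notin H$, every round overflows and $N\to\infty$.

**Step 2: routing.** Besides the source and the sink, take one register for each variable and one for each program line. Let $\dagger$ be the register of the halting line. Add unused registers until the total is a power of $d$.

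Encode a program state as follows. Variable registers hold their values, and the register of the current line holds $1$. All other registers hold $0$, except the sink, which makes the sum zero. The initial configuration has the form $n'+d^xn''$. The residue vector determines the current line and the outcome of any DIV.

Suppose $\lambda\in\Lambda$ is nonzero in exactly one line register, and that register is not $\dagger$. Route every register to itself, with these exceptions:

* the current line register goes to the next line register;
* the source goes to $a$ if the instruction is $\mathrm{ADD}(a)$, and to the sink otherwise;
* for $\mathrm{MERGE}(a,b)$, register $b$ goes to $a$;
* for $\mathrm{DIV}(a,b)$ with $\lambda_a=0$, the parts $r\ne0$ of register $a$ go to $b$.

For every other $\lambda$, route everything to the sink.

Encoded states and the zero vector are admissible. On a non-halting state, $T$ performs one instruction. It sends a halting state, and also the zero vector, to zero. ∎

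## 4. Realizing the machine by return maps

Fix the machine of Proposition 6. Put $Y=\mathbb Z/d^3$, so that $|Y|\ge8$.

### 4.1. Three blocks

The first two blocks are
$$B_1=I\times Y\ni(i,y),\qquad B_2=I\times\Lambda\times I\times X\times Y\ni(j,\lambda,i,r,y).$$
For $k=1,2$, let $\sigma_k$ be the rooted cycle $b\mapsto b+1$ of the whole block $B_k$. Let $\rho_k$ be the rooted automorphism that changes only $i$, by $i\mapsto i+1$.

On $B_2$, define further rooted automorphisms, each changing only the indicated entry:
$$\eta\colon j\mapsto j+1,\qquad \tau_l\colon\lambda\mapsto\lambda+\varepsilon_{j+l}\quad(l\in I).$$
The $\tau_l$ commute with one another, and $\tau_l=\tau_0^{\,\eta^{-l}}$.

The third block $B_3$, and automorphisms $\sigma_3,\gamma,\kappa$ rooted on it, depend on the part of Theorem 1 being proved.

| Part | $B_3$ | $\sigma_3$ | $\gamma$ | $\kappa$ |
|---|---|---|---|---|
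| (A) | $X$ | $b\mapsto b+1$ | the cycle $0\mapsto d-1\mapsto1\mapsto0$ | the transposition $(0\ 1)$ |
| (B) | $X^2$ | swaps the words $00$ and $01$ | $\sigma_3$ | flips the first digit |
| (C) | $X$ | $b\mapsto b+1$ | $1$ | $1$ |

In each case $\gamma$ commutes with $\gamma^\kappa$. Put $\delta=\gamma^{-1}\gamma^\kappa$. In (A) we have $\gamma^\kappa=\gamma^{-1}$, so $\delta=\gamma$. In (B) we have $\delta\sigma_3=\gamma^\kappa$. Therefore
$$\delta\sigma_3\text{ fixes }0\in B_3\text{ in (A) and (B)},\qquad \delta=1\text{ in (C)}.\tag{2}$$

Finally, put $\rho_3=0*\rho_1$, where $0\in B_3$. Let $\omega\ne0$ be the letter of $B_3$ that $\sigma_3$ sends to $0$.

### 4.2. Storing a configuration

Define $t_1,t_2,t_3$ recursively as follows. Unlisted sections at the relevant block are trivial.

* $t_1$ fixes $B_1$, and
$$t_1|_{(0,1)}=\tau_0^{-1},\qquad t_1|_{(0,2)}=t_2,\qquad t_1|_{(0,4)}=\tau_0.$$
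* $t_2$ acts on every letter of $B_2$ by $r\mapsto r+1\pmod d$, leaving the other coordinates unchanged, and
$$t_2|_{(0,0,0,d-1,1)}=t_3,\qquad t_2|_{(0,0,0,d-1,2)}=\gamma.$$
* $t_3=0*t_1$, where $0\in B_3$.

These automorphisms are finite-state. They are bounded, because every section leaving the single cycle $t_1\to t_2\to t_3\to t_1$ is finitary.

Put $t_{k,i}=t_k^{\,\rho_k^i}$ for $i\in I$. Note that $t_{3,i}=0*t_{1,i}$. The $t_{1,i}$ have disjoint supports, so
$$[n]=\prod_{i\in I}t_{1,i}^{\,n_i}$$
defines a homomorphism $\mathbb Z^I\to\mathrm{Pol}(0)$.

This homomorphism is injective. Indeed, $t_1^q=1$ implies $t_2^q=1$, which implies $d\mid q$ and $t_1^{q/d}=1$. Repeating the argument gives $q=0$.

### 4.3. Storing the program

Define $U_1,U_2,U_3$ recursively. For $k=1,2$, the automorphism $U_k$ fixes $B_k$ and has $U_k|_0=U_{k+1}$. Its other sections are given by (1), with the data below. All unlisted $h_b$ and $e_b$ equal $1$, and "last" denotes the last letter of the block.

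For $U_1$:
$$h_{(i,1)}=h_{(i,4)}=\eta^{-i},\qquad h_{(i,2)}=\rho_2^{\,i},$$
$$e_{(1,3)}=t_2\rho_2^{-1}t_2^{-1},\qquad e_{(2,3)}=\rho_2,\qquad e_{\rm last}=\sigma_2.$$

For $U_2$:
$$h_{(0,\lambda,i,r,1)}=\rho_3^{\,\pi(\lambda,i,r)},\qquad h_{(0,\lambda,\dagger,r,2)}=\kappa,\qquad e_{\rm last}=\sigma_3.$$

The first and last letters have $y=0$ and $y=d^3-1\ge7$. Hence $h_0=h_{\rm last}=1$, as Lemma 5 requires. Finally, using the letters $0,\omega\in B_3$, put
$$U_3=(0*U_1)(\omega*\sigma_1).$$

**Lemma 7.** The automorphism $U_1$ belongs to $\mathrm{Pol}(1)$ and has finite order.

*Proof.* Consider the finitely many sections $U_k|_b$ with $b\in B_k\setminus\{0\}$. All are finitary, except possibly $U_1|_{(1,3)}=t_2\rho_2^{-1}t_2^{-1}$. That element is bounded and has order $K$.

Thus the sections of $U_1$ repeat periodically along the ray $000\cdots$, and those branching off this ray lie in a finite set of bounded automorphisms. Summing over the level at which a word leaves the ray shows that the activity is at most linear.

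Let $M$ be a common multiple of the orders of the sections $U_k|_b$ with $b\neq0$. Since $U_k$ fixes $B_k$, we have $U_k^M=0*U_{k+1}^M$, with indices modulo $3$. Iterating shows that $U_1^M$ fixes every level. ∎

For a configuration $n$, put
$$G(n)=U_1\,[n]\,\sigma_1\in\mathrm{Pol}(1).$$

### 4.4. The return computation

**Proposition 8.** Let $n$ be admissible. Two successive first returns, with $O=B_1$ and then $O=B_2$, take $G(n)$ to
$$U_3\,\bigl(0*[T(n)]\bigr)\,\delta^{\,n_\dagger}\,\sigma_3.\tag{3}$$
If $\delta^{n_\dagger}=1$, a third first return takes (3) to $G(T(n))$. In parts (A) and (C), this third return has $O=B_3$.

*Proof.* **First return: reading the residues.** The element $[n]$ fixes $B_1$. Its sections at $(i,1)$, $(i,2)$ and $(i,4)$ are $\tau_0^{-n_i}$, $t_2^{n_i}$ and $\tau_0^{n_i}$, and the others are trivial.

The coordinate $y$ is the most significant, so the factors in Lemma 5 occur in the order $y=1,2,3,4$. Also $e_{(1,3)}e_{(2,3)}=t_{2,0}\,t_{2,1}^{-1}$. Hence
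$$G(n)\ \rightsquigarrow\ U_2\,C^{-1}VC\,\sigma_2,$$
where
$$C=\prod_{i\in I}\tau_i^{\,n_i},\qquad V=t_{2,0}^{\,n_0}\,t_{2,1}^{\,n_1}\cdots t_{2,K-1}^{\,n_{K-1}}\cdot t_{2,0}\,t_{2,1}^{-1}.$$

**Second return: cutting and routing.** Every $t_{2,i}$ acts on $B_2$ by $r\mapsto r+1$. The exponents in $V$ sum to zero, so $V$ fixes $B_2$.

For $q\in\mathbb Z$ and $0\le r<d$, we have
$$t_{2,i}^{\,q}\big|_{(0,0,i,r,1)}=t_3^{\lfloor(q+r)/d\rfloor},\qquad t_{2,i}^{\,q}\big|_{(0,0,i,r,2)}=\gamma^{\lfloor(q+r)/d\rfloor}.$$
All other sections of $t_{2,i}^q$ at $B_2$ are trivial. The $d$ numbers $\lfloor(q+r)/d\rfloor$ sum to $q$, and they all equal $q/d$ when $d\mid q$.

The factors preceding a given factor of $V$ only shift $r$ cyclically. Therefore the only possibly nontrivial sections of $V$ at $B_2$ are
$$V|_{(0,0,i,r,1)}=t_3^{\,p_{i,r}},\qquad V|_{(0,0,i,r,2)}=\gamma^{\,p_{i,r}},$$
where the integers $p_{i,r}$ satisfy
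$$\sum_rp_{i,r}=n_i+c_i,\qquad p_{i,r}=n_i/d\quad\text{if }i\notin\{0,1\}\text{ and }d\mid n_i.\tag{4}$$

The rooted automorphism $C$ sends $(0,0,i,r,y)$ to $(0,\bar n,i,r,y)$. So $V^C$ fixes $B_2$ and carries the same sections at the letters $(0,\bar n,i,r,y)$. Apply Lemma 5 to $U_2V^C\sigma_2$.

The letters with $y=1$ come first. They contribute the commuting factors
$$\prod_{i,r}\bigl(0*t_{1,\pi(\bar n,i,r)}\bigr)^{p_{i,r}}=0*[T(n)],$$
where the equality follows from (4) and admissibility.

The letters with $y=2$ come next. They contribute $\gamma^{p_{i,r}}$ for $i\ne\dagger$, and $(\gamma^\kappa)^{p_{\dagger,r}}$ for $i=\dagger$. These factors commute. By (4), all their exponents sum to zero, and those with $i=\dagger$ sum to $n_\dagger$. Their product is therefore
$$\gamma^{-n_\dagger}(\gamma^\kappa)^{n_\dagger}=\delta^{n_\dagger}.$$
The last letter contributes $\sigma_3$. This proves (3).

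**Third return.** Suppose $\delta^{n_\dagger}=1$. Then (3) acts on $B_3$ as $\sigma_3$. Its section at $0$ is $U_1[T(n)]$, its section at $\omega$ is $\sigma_1$, and its other sections are trivial. The product along the cycle of $0$ is $U_1[T(n)]\sigma_1=G(T(n))$. ∎

## 5. Proof of Theorem 1

Put $u=\sigma_1U_1[n']$ and $v=[n'']$. Then
$$u\,v^{d^x}=\sigma_1\,G(n(0))\,\sigma_1^{-1}.$$
Since $\sigma_1$ is finitary, it suffices to prove the assertions for $g=G(n(0))$.

### Parts (A) and (B)

Suppose $x\notin H$. Then $n(s)_\dagger=0$ for all $s$. Proposition 8 gives an infinite chain of first returns passing through $G(n(0)),G(n(1)),\dots$. Each return has $|O|\ge2$, so $g$ has infinite order by Lemma 4. In (A), each $O$ is the whole block. Hence $g$ is transitive on arbitrarily deep levels, and so it is ergodic.

Suppose $x\in H$. Then $n(s_0)_\dagger=1$ and $T(n(s_0))=0$. Finitely many first returns take $g$ to
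$$U_3\,\delta\sigma_3=(0*U_1)\,F,\qquad F=(\omega*\sigma_1)\,\delta\sigma_3.$$
The element $F$ is finitary. By (2), it fixes every word beginning with $0\in B_3$, so it commutes with $0*U_1$. The latter has finite order by Lemma 7. Thus their product has finite order, and so does $g$ by Lemma 4. ∎

### Part (C)

Put $g_\circ=G(0)=U_1\sigma_1$. Let $B=B_1\times B_2\times B_3$ and $m=|B|$, and let $o_s$ be the zero word in $B^s$. Since $\delta=1$ and $T(0)=0$, Proposition 8 shows that $g$ and $g_\circ$ are ergodic and that
$$g^{m^s}|_{o_s}=G(n(s)),\qquad g_\circ^{m^s}|_{o_s}=g_\circ.\tag{5}$$

For any two ergodic automorphisms $a,a'$, there is a unique automorphism $f$ that fixes the point $0\in\mathbb Z_d$ and satisfies $af=fa'$. On each level it sends $0\,a^N$ to $0\,a'^N$. Taking sections in $a^Nf=fa'^N$ gives
$$f|_{o_sa^N}=(a^N|_{o_s})^{-1}\;f|_{o_s}\;a'^N|_{o_s}.\tag{6}$$

**1 ⇒ 2.** Choose $s$ with $n(s)=0$, and let $f$ be the above conjugator for $(g,g_\circ)$. By (5), and (6) with $N=m^s$, the section $f|_{o_s}$ commutes with $g_\circ$. It also fixes $0$, so it is the identity by uniqueness. By (6), each of the finitely many sections of $f$ at $B^s$ lies in $\mathrm{Pol}(1)$. Hence $f\in\mathrm{Pol}(1)$.

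**2 ⇒ 3.** This is immediate.

**3 ⇒ 4.** It suffices to show that the conjugator $f$ for $(g_\circ,\alpha)$ is finite-state. Since $\alpha^{m^s}|_{o_s}=\alpha$, uniqueness and (5) give $f|_{o_s}=f$. Also $\alpha^N|_{o_s}=1$ for $0\le N<m^s$. By (6), every section of $f$ at a word in $B^*$ has the form $p^{-1}f$, with $p$ in
$$P=\{g_\circ^N|_{o_s}:s\ge0,\ 0\le N<m^s\}.$$
So it is enough to prove that $P$ is finite.

Let $\Gamma$ be generated by all sections of the bounded automorphisms $U_1|_b$, for $b\in B\setminus\{0\}$. We have $g_\circ|_b=U_1|_b$ for all $b\in B$. Moreover, $U_1$ fixes $0\in B$, with section $U_1$ there. Put $q_\ell=g_\circ^\ell|_0$. Then $q_0=1$, and $q_\ell\in U_1\Gamma$ for $0<\ell<m$.

If $p=g_\circ^N|_{o_s}$ and $0\le\ell<m$, then (5) gives
$$p':=g_\circ^{\ell m^s+N}|_{o_{s+1}}=q_\ell\;p|_b,\qquad b=0\,g_\circ^\ell.$$
Every element of $P$ arises from $1$ by such steps. Suppose $p=U_1^\epsilon y$, with $\epsilon\in\{0,1\}$ and $y\in\Gamma$.

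* If $\ell=0$, then $p'=U_1^\epsilon\;y|_0$.
* If $\ell>0$, then $b\ne0$ and $p'=U_1\,z\;y|_{b'}$, where $b'=b\,U_1^\epsilon$ and $z=(U_1^{-1}q_\ell)\,(U_1^\epsilon|_b)$.

The elements $z$ lie in a fixed finite subset of $\Gamma$. By induction and (F2), every element of $P$ has the form $U_1^\epsilon y$ with $y$ in a fixed finite set. Thus $P$ is finite.

**4 ⇒ 1.** Suppose $g=f\alpha f^{-1}$ with $f$ finite-state. The map $\alpha^{m^s}$ fixes $B^s$, and all its sections there equal $\alpha$. By (5),
$$G(n(s))=f|_{o_s}\;\alpha\;(f|_{o_s})^{-1}.$$
The right side takes finitely many values. Since $n\mapsto G(n)$ is injective, the orbit $\{n(s)\}$ is finite. Proposition 6 gives $x\in H$. ∎

## 6. Proof of Corollary 3

A word program in one variable can be converted effectively into a Mealy automaton on two letters. One checks invertibility and applies Steinberg's algorithm [St].

For two variables, identify $\mathbb Z_2^2$ with the infinite words over the four-letter alphabet $\{0,1\}^2$. Haar measure becomes the uniform product measure. By Theorem 1(A) with $d=4$, it suffices to convert any automaton of polynomial activity effectively into a word program. All bitwise Boolean operations are available, using AND, XOR and the constant $-1$.

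Minimize the automaton. For a non-identity state $q$, let $E_q\in\mathbb Z_2$ have bit $k$ equal to $1$ exactly when the automaton is in state $q$ after $k$ input letters. The outputs are bitwise Boolean functions of the inputs and the $E_q$. We compute the $E_q$ one strongly connected component at a time, in topological order.

Let $J_q$ mark the time, if any, at which the run enters the component of $q$ at the state $q$. It is obtained by doubling a bitwise Boolean function of the inputs and the earlier $E_{q'}$, and adding $1$ if $q$ is initial. If $q$ lies on no cycle, then $E_q=J_q$.

Otherwise, by (F1), the component is a simple cycle $(q_i)_{i\in\mathbb Z/L}$, with a unique input letter $a_i$ leading from $q_i$ to $q_{i+1}$. For each $r\in\mathbb Z/L$, use periodic masks to form two words:

* $M_r$, whose bit $k$ is $1$ exactly when the input letter in position $k$ is $a_{k+r}$;
* $S_r$, whose bit $k$ equals bit $k$ of $J_{q_{k+r}}$.

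The word $S_r$ has at most one nonzero bit. By carry propagation,
$$(M_r+S_r)\ \mathrm{XOR}\ M_r$$
has ones from that bit up to and including the first zero of $M_r$ at or above it. The ones continue forever if there is no such zero, and there are no ones if $S_r=0$. These positions are exactly the times $k$ at which the state is $q_{k+r}$. Periodic masks now give every $E_{q_i}$. ∎

**Remark.** Theorem 1 concerns individual transformations. It does not settle the separate problems of deciding whether the group generated by *all* states of an automaton is finite or spherically transitive.
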